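\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\scal}{\operatorname{R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Static vacuum photon surface uniqueness in $n+1$ dimensions without the equipotential assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the asymptotically flat static vacuum spacetimes of dimension $n+1\geq4$ whose inner boundary consists of black hole horizons and photon surfaces with compact time-slices: they are pieces of a Schwarzschild spacetime or of the Minkowski spacetime. The photon surfaces need not be equipotential. We assume nothing about the scalar curvature or the connectedness of the boundary, the sign of the mass, or a spin structure, and we require no decay rate at infinity. This proves a conjecture of Yoshino and removes the boundary curvature hypotheses from the uniqueness theorems of Cederbaum, Cogo, Leandro, and dos Santos. For time-independent photon surfaces, we apply the positive mass theorem to a double whose scalar curvature is non-negative only in a spectral sense. For time-dependent ones, we show that an arbitrarily small piece already determines the local geometry of the spacetime.
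\end{abstract}

\maketitle

\noindent\emph{Mathematics Subject Classification (2020)}: 83C15, 83C57, 53C21, 53C24\\
\noindent\emph{Keywords}: Static metrics, vacuum Einstein equation, black holes, photon surfaces, positive mass theorem, capacity.

\section{Introduction and results}\label{sec:intro}

The static black hole uniqueness theorem says that an asymptotically flat static vacuum spacetime bounded by horizons is a Schwarzschild spacetime. There are two main ways to prove it. The first, due to Israel \cite{Isr} and Robinson \cite{Rob}, uses divergence identities. In higher dimensions, it requires a connected horizon and an upper bound on its total scalar curvature \cite{AM,NSIY,CCLS}. The second, due to Bunting and Masood-ul-Alam \cite{BM} and extended to higher dimensions in \cite{Hw,GIS}, combines a doubling construction with the positive mass theorem. The latter is available in every dimension, see Brendle and Wang \cite{BW} and the earlier works \cite{SY2,Loh}.

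It is natural to ask whether the horizons can be replaced by \emph{photon surfaces}, that is, by timelike totally umbilic hypersurfaces \cite{CVE}. This question was first studied by Cederbaum \cite{Ced}. Known results concern \emph{equipotential} photon surfaces, for which the lapse function is constant on each time-slice. Cederbaum and Galloway \cite{CG1,CG2} prove uniqueness for outward directed equipotential photon surfaces in asymptotically isotropic spacetimes; see also \cite{Rau,Med}. Cederbaum, Cogo, and Fehrenbach \cite{CCF} treat connected equipotential photon surfaces with any sign of the mass for $n=3$. For all $n\geq3$, Cederbaum, Cogo, Leandro, and dos Santos \cite[Theorem 1.3]{CCLS} treat connected equipotential photon surfaces with non-zero mass whose time-slice $\partial M$ satisfies
\begin{equation}\label{eq:oldbound}
\scal_{\partial M}\leq(n-1)(n-2)\left(\frac{|\Sph|}{|\partial M|}\right)^{\frac{2}{n-1}}.
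\end{equation}
Harvie and Wang \cite{HW} obtain a related result under the same kind of bound.

Much less is known without the equipotential assumption. Yoshino \cite{Yos} showed that the Schwarzschild photon sphere admits no linearized distortion, and he conjectured that every asymptotically flat vacuum spacetime bounded by a static photon surface is Schwarzschild. To our knowledge, this conjecture has remained open even for $n=3$, see \cite{Kan}.

\emph{Our first goal} is to prove this conjecture in all dimensions, as part of a complete classification. The terminology is fixed in Section~\ref{sec:prelims}.

\begin{theorem}[Black Hole and Photon Surface Uniqueness]\label{thm:main}
Let $(M^n,g,f)$, $n\geq3$, be an asymptotically flat static vacuum system of mass $m\in\R$ with non-empty boundary. Assume that each component of $\partial M$ is a static horizon or a time-slice of a photon surface. Then one of the following holds.
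\begin{enumerate}[(i)]
\item $m\neq0$, $\partial M$ is connected, and $(M,g,f)$ is isometric to a piece $[\rho_0,\infty)\times\Sph$ of the Schwarzschild system of mass $m$.
\item $m=0$, $f\equiv1$, and $(M,g)$ is isometric to the complement in $\R^n$ of finitely many open round balls with disjoint closures.
\end{enumerate}
If some component of $\partial M$ is a time-slice of a static photon surface, then (i) holds with $m>0$ and $\rho_0=(nm)^{\frac1{n-2}}$.
\end{theorem}

\begin{remark}[The list is optimal]
Every centered sphere outside the horizon of a Schwarzschild system is a time-slice of a photon surface \cite{CG2,CJV}. In the Minkowski spacetime, the sphere $\{|x-a|=R\}$ is a time-slice of the photon surface $\{|x-a|^2-t^2=R^2\}$. Hence all systems in (i) and (ii) occur.
\end{remark}

The static and the time-dependent (``dynamical'') photon surfaces are rigid for different reasons. For the dynamical ones, no compactness or completeness is needed.

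\begin{theorem}[Rigidity of dynamical photon surfaces]\label{thm:dynamical}
Let $(M^n,g,f)$, $n\geq3$, be a static vacuum system which has an asymptotically flat end of mass $m$. If its spacetime contains a dynamical photon surface, however small, then the interior of $(M,g,f)$ is locally isometric to the Schwarzschild system of mass $m$.
\end{theorem}

\emph{Our second goal} is a uniqueness theorem which refers only to the geometry of $\partial M$ in $(M,g,f)$. Below, $\gamma$ and $h$ are the first and second fundamental forms of $\partial M$, and $\nu$ is the unit normal pointing into $M$.

\begin{theorem}[Quasi-local uniqueness]\label{thm:quasilocal}
Let $(M^n,g,f)$, $n\geq3$, be an asymptotically flat static vacuum system with non-empty boundary. Assume that on each component of $\partial M$ which is not a static horizon,
\begin{equation}\label{eq:robin}
f>0,\qquad h=\lambda\gamma,\qquad \nu(f)=\beta f
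\end{equation}
with constants $\lambda,\beta$ that may depend on the component. Assume also that
\begin{enumerate}[(a)]
\item $\lambda>0$ and $\beta>0$ on each such component, or
\item $\partial M$ is connected and $\beta\neq0$.
\end{enumerate}
Then conclusion (i) of Theorem~\ref{thm:main} holds.
\end{theorem}

Static photon surfaces satisfy \eqref{eq:robin} with $\beta=\lambda$. The boundaries in \cite[Theorem 1.3]{CCLS} satisfy (b), for either sign of the mass, so \eqref{eq:oldbound} is superfluous even if only one time-slice is used.

The main difficulty is that $f$ need not be constant on the boundary. The boundary scalar curvature then has no a priori sign, and the Schwarzschild necks of \cite{CG1,CG2} cannot be glued in. We observe that a neck with the Schwarzschild profile can be attached nevertheless. Its scalar curvature is a multiple of $\Delta_\Sigma f/f$, which may change sign, but its conformal Laplacian is positive. The positive mass theorem then bounds the mass from below by a capacity with Robin boundary conditions. The lapse function is exactly the corresponding capacity potential, so equality holds.

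\subsection*{Structure of the paper}
Section~\ref{sec:prelims} contains the definitions, an improvement of the asymptotics, and the boundary geometry. In Section~\ref{sec:conformal}, we show that a local closed conformal vector field forces conformal flatness, and that a dynamical photon surface provides such a field. In Section~\ref{sec:rigidity}, we classify the conformally flat systems and prove Theorem~\ref{thm:dynamical}. Section~\ref{sec:capacity} contains the mass--capacity argument. Theorems~\ref{thm:main} and~\ref{thm:quasilocal} are proved in Section~\ref{sec:proofs} and discussed in Section~\ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelims}

Throughout, $n\geq3$, and we set
\[
c_n:=\frac{n-2}{4(n-1)},\qquad \omega_n:=(n-2)|\Sph|.
\]
Second fundamental forms are given by $h(X,Y)=\langle\nabla_X\nu,Y\rangle$, and $H=\operatorname{tr}h$. With $r=|x|$, we write $u=O_j(r^{a})$ if $\partial^Ju=O(r^{a-|J|})$ for all $|J|\leq j$, and similarly for $o_j$.

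\subsection{Static vacuum systems and their asymptotics}

\begin{definition}[Static vacuum systems, asymptotic flatness]\label{def:AF}
A \emph{static vacuum system} $(M^n,g,f)$ is a smooth connected Riemannian manifold, possibly with boundary, together with a smooth function $f$, positive in the interior, such that
\begin{equation}\label{eq:static}
\nabla^2f=f\Ric,\qquad \Delta f=0.
\end{equation}
An \emph{asymptotically flat end} is an open subset of $M$ with a diffeomorphism $x$ onto the complement of a closed ball in $\R^n$ such that $g_{ij}=\delta_{ij}+o_2(1)$ and $f\to1$ as $r\to\infty$. Its \emph{mass} is $m:=\omega_n^{-1}\int_{\{r=R\}}\nu(f)\,dS$ for any large $R$. The system is \emph{asymptotically flat} if it has such an end and the complement of $\{r>R\}$ is compact for large $R$.
\end{definition}

This includes the systems of \cite{CCLS} for all their decay rates $\tau\geq0$, with the same mass. The \emph{Schwarzschild system} of mass $m$ is given by
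\[
f_m=\sqrt{1-2m\rho^{2-n}},\qquad g_m=f_m^{-2}d\rho^2+\rho^2g_{\Sph}.
\]

We recall some standard consequences of \eqref{eq:static}. We have $\scal=0$, and both the \emph{spacetime} metric $-f^2dt^2+g$ and the Riemannian metric $f^2dt^2+g$ are Ricci flat. In the interior of $M$, $g$ and $f$ are real analytic in harmonic coordinates \cite{Chr}. In terms of $\overline g:=f^{\frac2{n-2}}g$ and $U:=\log f$, \eqref{eq:static} is equivalent to
\begin{equation}\label{eq:reduced}
\Ric_{\overline g}=\frac{n-1}{n-2}\,dU\otimes dU,\qquad \Delta_{\overline g}U=0.
\end{equation}

The next result upgrades Definition~\ref{def:AF} to isotropic asymptotics; compare \cite{KM} for $n=3$.

\begin{proposition}[Improved asymptotics]\label{prop:asymptotics}
Near infinity, an asymptotically flat end of mass $m$ has coordinates in which, for some $\varepsilon\in(0,1)$,
\begin{align}
g_{ij}&=\Big(1+\frac{2m}{n-2}\,r^{2-n}\Big)\delta_{ij}+O_\infty(r^{2-n-\varepsilon}),\label{eq:asyg}\\
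f&=1-mr^{2-n}+O_\infty(r^{2-n-\varepsilon}).\label{eq:asyf}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: Curvature decay.} For $0<s<n-2$, we have
\[
\Delta r^{-s}=\big(-s(n-2-s)+o(1)\big)r^{-s-2}.
\]
The maximum principle and Schauder estimates thus give $f-1=O_2(r^{-s})$. In particular, the curvature tensor $\Rm$ of the Ricci flat metric $f^2dt^2+g$ is $o(r^{-2})$. In dimension $n+1$, it satisfies the refined Kato inequality $|\nabla\Rm|^2\geq\frac{n+2}{n}|\nabla|\Rm||^2$, see \cite{BKN,CGH}. Together with $\Delta\Rm=\Rm*\Rm$, this shows that $\phi:=|\Rm|^{\frac{n-2}{n}}$ satisfies
\[
L\phi:=\Delta\phi+\langle\nabla\log f,\nabla\phi\rangle+C(n)|\Rm|\,\phi\geq0\quad\text{on }\{\phi>0\}.
\]
Moreover, $\phi=o(r^{-s_0})$ for $s_0:=\frac{2(n-2)}{n}\in(0,n-2)$. Fix $s\in(0,n-2)$. Choose $R$ such that $Lr^{-s}<0$ and $Lr^{-s_0}<0$ on $\{r\geq R\}$, and $A>0$ such that $\phi\leq Ar^{-s}$ on $\{r=R\}$. For $\eta>0$, the quotient $\phi/(Ar^{-s}+\eta r^{-s_0})$ tends to $0$ at infinity and has no positive interior maximum, so it is at most $1$. Letting $\eta\to0$ gives $\phi=O(r^{-s})$. Taking $s$ close to $n-2$, we conclude that the curvature of $g$ is $O(r^{-5/2})$.

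\emph{Step 2: A positive decay rate.} Bando, Kasue, and Nakajima \cite[Theorem 1.1]{BKN} prove that a complete manifold with curvature $O(r^{-2-\delta})$, $\delta>0$, and Euclidean volume growth has coordinates at infinity, modulo a finite group, in which $g_{ij}-\delta_{ij}$ lies in the weighted H\"older space $C^{1,\alpha}_{-\tau}$ for some $\alpha,\tau\in(0,1)$. We apply this to a metric on $\R^n$ which agrees with $g$ near infinity. The group is trivial since the end is simply connected. The old and new radii are comparable, so $f-1\in C^{2,\alpha}_{-\tau}$ by Step~1 and Schauder estimates. Hence $\overline g_{ij}-\delta_{ij}\in C^{1,\alpha}_{-\tau}$. We may now pass to $\overline g$-harmonic coordinates near infinity with the same decay \cite[Section 3]{Bar}, decreasing $\tau$ if necessary.

\emph{Step 3: The expansion.} By \eqref{eq:reduced}, $v:=(\overline g_{ij}-\delta_{ij},U)$ solves a system $\overline g^{ab}\partial_a\partial_bv=\mathcal Q(v)(\partial v,\partial v)$ with $\mathcal Q$ smooth. Schauder estimates give $v=O_\infty(r^{-\tau})$, hence $\Delta_\delta v=O_\infty(r^{-2-2\tau})$. If $2\tau<n-2$, this improves the decay to $v=O_\infty(r^{-2\tau})$. After finitely many steps, avoiding the value $2\tau=n-2$ by a small decrease of $\tau$, we have $2\tau>n-2$. Then
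\[
\overline g_{ij}=\delta_{ij}+A_{ij}r^{2-n}+O_\infty(r^{2-n-\varepsilon}),\qquad U=-mr^{2-n}+O_\infty(r^{2-n-\varepsilon})
\]
with constants $A_{ij}$, where the coefficient of $U$ is identified by the flux of $f$. Harmonicity of the coordinates gives $\partial_j\overline g_{ij}-\frac12\partial_i\overline g_{jj}=O(r^{3-2n})$. Thus $A_{ij}=\frac12(\operatorname{tr}A)\delta_{ij}$, and so $A=0$ because $n\neq2$. Since $g=e^{-\frac{2U}{n-2}}\overline g$, the claim follows.
\end{proof}

From now on, we use these coordinates. We need only the inequality part of the positive mass theorem, in the following form. It is due to Schoen and Yau for $n\leq7$ \cite{SY1,Sch}; for general $n$, see \cite[Corollary 1.6]{BW}.

\begin{theorem}[Positive mass theorem]\label{thm:PMT}
Let $(X^n,k)$ be a smooth, complete, connected Riemannian manifold with finitely many ends, on each of which $k$ has the form \eqref{eq:asyg} with some constant $m_j$ in place of $m$. If $\scal_k>0$ on $X$, then all $m_j\geq0$.
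\end{theorem}

\subsection{Static horizons and photon surfaces}

A component $\Sigma$ of $\partial M$ is a \emph{static horizon} if $f=0$ on $\Sigma$. In this case, $\nabla^2f=0$ on $\Sigma$ by \eqref{eq:static} and $\nu(f)>0$ by the Hopf lemma, so $\Sigma$ is totally geodesic.

\begin{definition}[Photon surfaces]
A \emph{photon surface} is a connected, timelike, totally umbilic hypersurface $P$ of the spacetime $(\R\times\{f>0\},-f^2dt^2+g)$. It is \emph{static} if $\partial_t$ is everywhere tangent to $P$, and \emph{dynamical} otherwise. A component $\Sigma$ of $\partial M$ is a \emph{time-slice of a photon surface} if $\{0\}\times\Sigma$ lies in a photon surface in the spacetime of some $n$-dimensional static vacuum system $M'\supseteq M$ which extends $(M,g,f)$.
\end{definition}

The extension merely leaves room for $P$ to move inwards. We allow $M'=M$, and in particular $P=\R\times\Sigma$.

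\begin{lemma}[Geometry of time-slices]\label{lem:slice}
A time-slice $\Sigma$ of a photon surface $P$ satisfies $h=\lambda\gamma$ for a constant $\lambda$. If $P$ is static, then also $\nu(f)=\lambda f$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $\mathbf D$ be the spacetime connection and $N$ a unit normal of $P$, so that $\mathbf D_XN=\Lambda X$ for $X$ tangent to $P$. Since the spacetime is Ricci flat, $\Lambda$ is locally constant by the Codazzi equation. Along $\Sigma$, we may write $N=\cosh\alpha\,\nu+\sinh\alpha\,e_0$ with $e_0=f^{-1}\partial_t$. For $X$ tangent to $\Sigma$, we have $\mathbf D_Xe_0=0$, and therefore
\[
\Lambda X=X(\alpha)(\sinh\alpha\,\nu+\cosh\alpha\,e_0)+\cosh\alpha\,\nabla_X\nu.
\]
Thus $\alpha$ is constant and $h=\lambda\gamma$ with $\lambda=\Lambda/\cosh\alpha$. If $P$ is static, then $\alpha=0$ and $N\perp e_0$ on $P$. Hence $\lambda=\langle N,\mathbf D_{e_0}e_0\rangle=\nu(f)/f$.
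\end{proof}

Whenever $h=\lambda\gamma$ with $\lambda$ constant, the Codazzi equation in $(M,g)$ gives
\begin{equation}\label{eq:codazzi}
\Ric(\nu,X)=0\quad\text{for all }X\in T\Sigma.
\end{equation}
On any hypersurface $\Sigma$, \eqref{eq:static} gives
\begin{equation}\label{eq:split}
\Delta_\Sigma f+H\nu(f)+f\Ric(\nu,\nu)=0.
\end{equation}

The following lemma will show that $\lambda>0$ for static photon surfaces. Its proof adapts an argument from \cite{GM} and \cite[Lemma 2.6]{CG1}. It uses the \emph{optical metric} $f^{-2}g$.

\begin{lemma}[Sign of the mean curvature]\label{lem:sign}
Let $(M,g,f)$ be an asymptotically flat static vacuum system, and let $\Sigma$ be a component of $\partial M$ on which $f>0$. Assume that every other component is a static horizon or satisfies \eqref{eq:robin} with $\beta=\lambda$. Then $H>0$ somewhere on $\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $H\leq0$ on $\Sigma$, and let $S$ be a large coordinate sphere, so that $H>0$ on $S$. In the optical metric, the horizons are at infinite distance and the components with $\beta=\lambda$ are totally geodesic. Hence there is an optically shortest curve $c$ from $\Sigma$ to $S$. It remains shortest in the $C^2$ double along the totally geodesic components, so it is a geodesic. If it touched one of these components, it would be tangent to it and would stay in it, which is absurd. Thus $c$ meets $\partial M\cup S$ only at its endpoints, and it does so orthogonally.

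Optically parallel hypersurfaces move with $g$-normal speed $f$. By \eqref{eq:split}, their $g$-mean curvature evolves by
\[
\dot H=-\Delta_\Sigma f-\big(|h|^2+\Ric(\nu,\nu)\big)f=H\nu(f)-|h|^2f.
\]
Since $\dot f=f\nu(f)$, the quotient $H/f$ is non-increasing in the direction of $c'$. Consider the hypersurfaces parallel to $\Sigma$ and to $S$ through the midpoint $z$ of $c$. They are smooth near $z$, and their mean curvatures at $z$ with respect to $c'$ satisfy $H_1\leq0$ and $H_2>0$, respectively. By minimality of $c$, the first touches the second at $z$ from the side of $\Sigma$. This gives $H_1\geq H_2$, a contradiction.
\end{proof}

\section{Closed conformal vector fields}\label{sec:conformal}

A vector field $V$ is \emph{closed conformal} for a metric $\wh g$ if $\wh\nabla V=\psi\operatorname{Id}$ for some function $\psi$. The next lemma is a Lorentzian counterpart of a result of Souam and Van der Veken \cite{SV} on umbilic hypersurfaces in Riemannian products.

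\begin{lemma}[Dynamical photon surfaces]\label{lem:dynamical}
If the spacetime of $(M,g,f)$ contains a dynamical photon surface $P$, then the optical metric $\wh g=f^{-2}g$ has a nowhere vanishing closed conformal vector field on some non-empty open subset of the interior of $M$.
\end{lemma}

\begin{proof}
Near a point at which $\partial_t$ is transversal, $P$ is a graph $\{t=\zeta(x)\}$ over such an open subset. Umbilicity is conformally invariant, so this graph is umbilic for $-dt^2+\wh g$. Its induced metric $\wh g-d\zeta\otimes d\zeta$ is Lorentzian, so $y:=(|\wh\nabla\zeta|_{\wh g}^2-1)^{1/2}$ is positive. Its second fundamental form is $y^{-1}\wh\nabla^2\zeta$. Hence
\[
\wh\nabla^2\zeta=\xi\,(\wh g-d\zeta\otimes d\zeta)
\]
for some function $\xi$. Inserting $\wh\nabla\zeta$ gives $dy=-\xi y\,d\zeta$. Therefore $V:=y^{-1}\wh\nabla\zeta$ satisfies $\wh\nabla V=\xi y^{-1}\operatorname{Id}$.
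\end{proof}

\begin{proposition}[Conformal flatness]\label{prop:conformal}
Let $(M,g,f)$ be a static vacuum system which has an asymptotically flat end, and let $\wh g$ be $g$ or $f^{-2}g$. If $\wh g$ has a non-zero closed conformal vector field on a connected open subset of the interior of $M$, then $g$ is locally conformally flat.
\end{proposition}

\begin{proof}
In this proof, all geometric quantities refer to $\wh g$. If $\nabla V=\psi\operatorname{Id}$, the Ricci identity gives $\Ric(V,\cdot)=-(n-1)d\psi$. Thus $(V,\psi)$ is parallel for the connection
\[
D_X(V,\psi):=\Big(\nabla_XV-\psi X,\ X(\psi)+\tfrac1{n-1}\Ric(V,X)\Big)
\]
on $TM\oplus\R$. This connection is real analytic in the interior of $M$, so local parallel sections can be continued along every path there. Indeed, transport along the rays of a coordinate ball gives an analytic section, which is parallel near the center and hence on the whole ball. As the end is simply connected, we obtain a non-zero parallel section $(V,\psi)$ on it. The set $\{V\neq0\}$ is dense in the end, since $V=0$ on an open set would force $\psi=0$ there.

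By Proposition~\ref{prop:asymptotics}, $\wh g_{ij}=\delta_{ij}+O_\infty(r^{2-n})$. Along coordinate rays, we therefore have $|\partial_r|V||\leq C|\psi|$ and $|\partial_r\psi|\leq Cr^{-n}|V|$. Fix a large $R$, and set $\Psi(r):=1+\sup_{\{R\leq|x|\leq r\}}|\psi|$. Then $|V|\leq Cr\Psi(r)$ and $\Psi(r)\leq C+C\int_R^rs^{1-n}\Psi(s)\,ds$. Gronwall's lemma shows that $\Psi$ is bounded, so $|V|=O(r)$.

Let $\Theta:=|V|^2|W|$ if $n\geq4$, where $W$ is the Weyl tensor. If $n=3$, let $\Theta$ be $|V|^3$ times the norm of the Cotton tensor. In both cases, $\Theta$ is continuous and $\Theta=O(r^{2-n})$. On $\{V\neq0\}$, $\Theta$ is the norm of the respective tensor in the metric $|V|^{-2}\wh g$. This metric is invariant under the flow of $V$, so $\Theta$ is constant along the flow lines.

Now let $z$ be a point with $V(z)\neq0$ which lies so far out that $\nabla^2r^2\geq\wh g$ on $\{r\geq r(z)\}$. One of the two geodesic rays from $z$ tangent to $\pm V(z)$ starts with $(r^2)'\geq0$, and this ray goes to infinity. As $\nabla_VV=\psi V$, it is a reparametrized flow line until it meets a zero of $V$. Whether or not it meets one, we conclude that $\Theta(z)=0$. Thus the Weyl tensor, respectively the Cotton tensor, vanishes on an open set, and by analyticity it vanishes on $M$.
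\end{proof}

\section{Identifying the Schwarzschild geometry}\label{sec:rigidity}

The local part of the following computation can also be found in \cite[Section 3]{CCLS}.

\begin{proposition}[Local rigidity]\label{prop:local}
Let $(M,g,f)$ be a locally conformally flat static vacuum system which has an asymptotically flat end of mass $m$. If $m=0$, then $f\equiv1$ and $g$ is flat. If $m\neq0$, then $f$ has no critical points, $\rho:=\big(\frac{2m}{1-f^2}\big)^{\frac1{n-2}}$ is a well-defined positive function on $M$, and $g$ has the local form
\begin{equation}\label{eq:localform}
g=f^{-2}d\rho^2+\rho^2\sigma
\end{equation}
on $\{f>0\}$, with $\sigma$ a $\rho$-independent metric of constant sectional curvature $1$.
\end{proposition}

\begin{proof}
If $f$ is constant, then $f\equiv1$, $m=0$, and $g$ is Ricci flat, hence flat. Assume that $f$ is not constant, and set $e:=\nabla f/|\nabla f|$ near a regular point. The Weyl and Cotton tensors both vanish. By \cite[Lemmas 3.1 and 3.3]{CCLS}, this implies
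\begin{equation}\label{eq:ricci}
\Ric=\frac{\mu}{n-1}\,(n\,e^\flat\otimes e^\flat-g)
\end{equation}
for some function $\mu$. By \eqref{eq:static}, $\nabla|\nabla f|=f\mu\,e$, so $|\nabla f|$ and $\mu$ are locally functions of $f$. The equations $\Delta f=0$ and $\diver\Ric=0$ give
\[
e(|\nabla f|)=-|\nabla f|\diver e,\qquad (n-1)e(\mu)=-n\mu\diver e.
\]
Hence $\mu|\nabla f|^{-\frac n{n-1}}$ is locally constant. It follows that $\frac{d}{df}|\nabla f|^{\frac{n-2}{n-1}}$ is a constant multiple of $f$, so that
\[
|\nabla f|^{2(n-2)}=(af^2+b)^{2(n-1)}
\]
with constants $a,b$. By analyticity, this holds on all of $M$. At infinity, we find $a+b=0$, and so $|\nabla f|=C|1-f^2|^{\frac{n-1}{n-2}}$ for some $C>0$.

On $\{f\neq1\}$, the gradient of $|1-f^2|^{-\frac1{n-2}}$ therefore has norm $\frac{2C}{n-2}f$. This function thus cannot blow up along a path of finite length, and it grows at most linearly in the end. So $f\neq1$ and $\nabla f\neq0$ on $M$. By \eqref{eq:asyf}, $m$ is non-zero and has the sign of $1-f$. Hence $\rho$ is well-defined, and $|\nabla f|$ is a constant multiple of $\rho^{1-n}$. Again by \eqref{eq:asyf}, $|\nabla f|=(n-2)|m|\rho^{1-n}$, which means that $|\nabla\rho|=f$. Differentiating once more gives
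\begin{equation}\label{eq:mu}
\mu=-(n-1)(n-2)m\rho^{-n}.
\end{equation}
By \eqref{eq:static}, \eqref{eq:ricci}, and \eqref{eq:mu}, the level sets of $\rho$ are umbilic with principal curvature $f/\rho$. This gives \eqref{eq:localform} with $\sigma$ independent of $\rho$. As $W=0$, the sectional curvature of $g$ on planes tangent to the level sets is $2m\rho^{-n}$. By the Gau{\ss} equation, the level sets have curvature $2m\rho^{-n}+f^2\rho^{-2}=\rho^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamical}]
Combine Lemma~\ref{lem:dynamical} with Propositions~\ref{prop:conformal} and~\ref{prop:local}.
\end{proof}

\begin{proposition}[Global rigidity]\label{prop:global}
Let $(M,g,f)$ be a locally conformally flat, asymptotically flat static vacuum system with non-empty boundary. Assume that each component of $\partial M$ is a static horizon or satisfies $f>0$ and $h=\lambda\gamma$ with a constant $\lambda$. Then (i) or (ii) of Theorem~\ref{thm:main} holds.
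\end{proposition}

\begin{proof}
\emph{Case $m\neq0$.} We first show that $f$ is constant on each boundary component $\Sigma$. This is clear for horizons. Otherwise, $\nu$ is an eigenvector of $\Ric$ by \eqref{eq:codazzi}. By \eqref{eq:ricci} and \eqref{eq:mu}, $\nu$ is at each point either parallel or orthogonal to $\nabla f\neq0$. The first alternative holds at a maximum of $f|_\Sigma$, hence on all of $\Sigma$ by connectedness. So every boundary component is a component of a regular level set of $f$.

For large $R$, the set $\{\rho\geq R\}$ lies in the end and is foliated by level sets of $\rho$ diffeomorphic to $\Sph$. Let $\{\rho=R\}$ flow along $-\operatorname{sgn}(m)\nabla f/|\nabla f|^2$. Then $|f-1|$ increases at unit speed while the flow stays in the compact set $\{\rho\leq R\}$. So there is a first time at which the evolving sphere meets a boundary component $\Sigma$. At this time, the sphere and $\Sigma$ are both components of the same level set, so they coincide. The region swept out, together with $\{\rho\geq R\}$, is open and closed in $M$ and hence equals $M$. Thus $M\cong[\rho_0,\infty)\times\Sph$ and \eqref{eq:localform} holds globally, with $\sigma$ the round metric. This is (i).

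\emph{Case $m=0$.} Now $g$ is flat and there are no horizons. A boundary component with $\lambda>0$ has constant curvature $\lambda^2$. It thus bounds a flat cone $B_{1/\lambda}(0)/\Gamma$ with $\Gamma\subset O(n)$ finite, which fits smoothly to $M$. Gluing in all these cones, we obtain a complete length space $Y$. It is locally isometric to $\R^n$, to some $\R^n/\Gamma$, or, along the components with $\lambda\leq0$, to a closed ball or half-space. Hence $Y$ is an Alexandrov space of non-negative curvature, and the Bishop--Gromov inequality applies \cite[Theorems 10.3.1 and 10.6.6]{BBI}. Since the asymptotic volume ratio of $Y$ is $1$, its volume density is at least $1$ at every point. The density is $\frac12$ at boundary points and $1/|\Gamma|$ at the tips of the cones. So $Y$ has no boundary and all $\Gamma$ are trivial. As a complete flat manifold with Euclidean volume growth, $Y$ is $\R^n$. This is (ii).
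\end{proof}

\section{A mass--capacity inequality}\label{sec:capacity}

This section is devoted to the following result.

\begin{proposition}\label{prop:key}
Under the assumptions of Theorem~\ref{thm:quasilocal}(a), the metric $g$ is locally conformally flat.
\end{proposition}

The proof is modeled on Bray's mass--capacity inequality \cite[Theorem 9]{Bray}, with the necks of Cederbaum and Galloway \cite{CG1,CG2} built over boundaries of non-constant scalar curvature.

\subsection{The necks}

Let $\Sigma$ be a boundary component which is not a horizon, and set
\[
p:=\frac{(n-2)\lambda}{2},\qquad q:=p+\beta,\qquad \theta:=\sqrt{pq}.
\]
By \eqref{eq:robin} and \eqref{eq:split}, $\Ric(\nu,\nu)=-(n-1)\lambda\beta-\Delta_\Sigma f/f$. The Gau{\ss} equation $\scal_\Sigma=(n-1)(n-2)\lambda^2-2\Ric(\nu,\nu)$ thus reads
\begin{equation}\label{eq:gauss}
c_n\scal_\Sigma=\theta^2+2c_n\frac{\Delta_\Sigma f}{f}.
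\end{equation}
As $0<p<q$, there is a unique $\ell>0$ with
\begin{equation}\label{eq:length}
\theta\tanh(\theta\ell)=p,\qquad \theta\coth(\theta\ell)=q.
\end{equation}
The \emph{neck} over $\Sigma$ is $[-\ell,\ell]\times\Sigma$ with the metric
\[
w(s)^{\frac4{n-2}}(ds^2+\gamma),\qquad w(s):=\frac{\cosh(\theta s)}{\cosh(\theta\ell)}.
\]
Since $w(\ell)=1$ and $w'(\ell)=p$, each of its boundary components has induced metric $\gamma$ and second fundamental form $\lambda\gamma$ with respect to the outward normal.

Take two copies $M_\pm$ of $(M,g)$. Identify corresponding horizons, and join each other pair of corresponding boundary components by its neck, with $\{s=\pm\ell\}$ attached to $M_\pm$. We use Gaussian normal coordinates across the junctions. This gives a connected manifold $X$ without boundary, with two ends and a reflection $\iota$ exchanging them. The first and second fundamental forms match at all junctions, so the resulting metric $\wt g$ is piecewise smooth and $C^{1,1}$. It is scalar flat on $M_\pm$. On a neck, $w''=\theta^2w$ and \eqref{eq:gauss} give
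\begin{equation}\label{eq:neckscal}
\scal_{\wt g}=2w^{-\frac4{n-2}}\frac{\Delta_\Sigma f}{f},
\end{equation}
where $f|_\Sigma$ is extended independently of $s$.

For a $C^{1,1}$ metric $k$ on $X$ that agrees with $\wt g$ outside a compact set, let
\[
Q_k(\varphi):=\int_X\big(|\nabla\varphi|_k^2+c_n\scal_k\varphi^2\big)\,dV_k.
\]
Let $\|\nabla\varphi\|$ denote the $L^2$-norm with respect to $\wt g$, and let $\D$ be the completion of $C_c^\infty(X)$ in this norm. The Sobolev inequality on $X$ gives $\D\subset L^{\frac{2n}{n-2}}(X)$. Fix a smooth function $\chi\colon X\to[0,1]$ which equals $1$ near infinity in $M_+$ and $0$ near infinity in $M_-$, and set
\[
I(k):=\inf\{Q_k(\varphi):\varphi\in\chi+\D\}.
\]
We call $k$ \emph{coercive} if $Q_k(\psi)\geq c\|\nabla\psi\|^2$ for some $c>0$ and all $\psi\in\D$. In this case, the infimum is attained by a unique function.

\subsection{The two bounds}

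\begin{lemma}[Lower bound from the lapse]\label{lem:lower}
The metric $\wt g$ is coercive, and $I(\wt g)\geq\frac12\omega_nm$. If equality holds, then the minimizer equals $\frac12(1+f)$ on $M_+$.
\end{lemma}

\begin{proof}
Integration by parts on $\Sigma$ gives
\[
\int_\Sigma\Big(|\nabla^\Sigma\varphi|^2+\frac{\Delta_\Sigma f}{f}\varphi^2\Big)dS=\int_\Sigma f^2\Big|\nabla^\Sigma\frac\varphi f\Big|^2dS\geq0.
\]
By \eqref{eq:neckscal}, the contribution of a neck to $Q_{\wt g}(\varphi)$ is therefore
\begin{equation}\label{eq:neckform}
\int_{-\ell}^{\ell}w^2\int_\Sigma\Big((\partial_s\varphi)^2+(1-2c_n)|\nabla^\Sigma\varphi|^2+2c_nf^2\Big|\nabla^\Sigma\frac\varphi f\Big|^2\Big)dS\,ds.
\end{equation}
Since $2c_n<\frac12$, we obtain $Q_{\wt g}(\varphi)\geq\frac12\|\nabla\varphi\|^2$ for every $\varphi$ of finite energy. In particular, $\wt g$ is coercive.

Now let $\varphi\in\chi+\D$, and split it into its even and odd parts $\varphi_e$ and $\varphi_o$ under $\iota$. Then $Q_{\wt g}(\varphi)=Q_{\wt g}(\varphi_e)+Q_{\wt g}(\varphi_o)$. The odd part vanishes on the horizons and on the middle slices $\{s=0\}$ of the necks. By \eqref{eq:length},
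\[
\Big(\int_0^\ell w^{-2}\,ds\Big)^{-1}=\theta\coth(\theta\ell)-\theta\tanh(\theta\ell)=\beta.
\]
So the Cauchy--Schwarz inequality gives $\int_0^\ell w^2(\partial_s\varphi_o)^2\,ds\geq\beta\,\varphi_o(\ell,\cdot)^2$. With \eqref{eq:neckform}, this shows that
\[
Q_{\wt g}(\varphi_o)\geq2E(\varphi_o|_{M_+}),\qquad\text{where}\quad E(u):=\int_M|\nabla u|^2\,dV+\sum_\Sigma\beta\int_\Sigma u^2\,dS
\]
and the sum runs over the components that are not horizons.

Write $\varphi_o=\frac12f+\psi$ on $M_+$. Then $\psi$ vanishes on the horizons, and it is a limit in energy of functions of bounded support. Since $\Delta f=0$ and $\nu(f)=\beta f$, integration by parts shows that $f$ and $\psi$ are $E$-orthogonal, and that $E(f)=\omega_nm$. Altogether,
\[
Q_{\wt g}(\varphi)\geq\tfrac12\|\nabla\varphi_e\|^2+\tfrac12\omega_nm+2E(\psi).
\]
This proves the bound. If $Q_{\wt g}(\varphi)=\frac12\omega_nm$, then $\varphi_e\equiv\frac12$ and $\psi\equiv0$.
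\end{proof}

\begin{lemma}[Upper bound from the positive mass theorem]\label{lem:upper}
Every coercive metric $k$ satisfies $I(k)\leq\frac12\omega_nm$.
\end{lemma}

\begin{proof}
Assume first that $k$ is smooth, and let $L:=-\Delta_k+c_n\scal_k$. Choose a smooth function $\varrho>0$ on $X$ which equals $r^{-n-1}$ far out in both ends. By coercivity, there are solutions of
\[
L\varphi_0=0,\quad\varphi_0\in\chi+\D,\qquad\qquad L\varphi_1=\varrho,\quad\varphi_1\in(1-\chi)+\D,
\]
and $\varphi_0$ is the minimizer for $I(k)$. Testing these equations with the negative parts of the solutions shows that $\varphi_0,\varphi_1\geq0$. Both are then positive by the strong maximum principle. Near infinity, we have $\scal_k=0$ and \eqref{eq:asyg}. Hence in each end, each $\varphi_i$ has an expansion $a+Br^{2-n}+O_\infty(r^{2-n-\varepsilon'})$ with $a\in\{0,1\}$ and $\varepsilon'>0$. Let $B_i$ be the coefficient $B$ of $\varphi_i$ in the end of $M_+$.

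For $\eta>0$, the metric $(\varphi_0+\eta\varphi_1)^{\frac4{n-2}}k$ is complete and has positive scalar curvature. After rescaling the coordinates in $M_-$, both of its ends have the form \eqref{eq:asyg}. The end of $M_+$ has mass $m+2B_0+2\eta B_1$. Applying Theorem~\ref{thm:PMT} and letting $\eta\to0$ gives $m+2B_0\geq0$. Integrating by parts, we find
\[
I(k)=Q_k(\varphi_0)=-\omega_nB_0\leq\tfrac12\omega_nm.
\]

If $k$ is only $C^{1,1}$, mollification gives smooth metrics $k_j$ which agree with $k$ outside a fixed smooth compact domain $K$ and converge to $k$ in $C^1\cap W^{2,n}$. Then $\scal_{k_j}\to\scal_k$ in $L^n$, and so
\[
|Q_{k_j}(\varphi)-Q_k(\varphi)|\leq\varepsilon_j\|\varphi\|_{W^{1,2}(K)}^2\quad\text{with }\varepsilon_j\to0.
\]
As $\|\psi\|_{W^{1,2}(K)}\leq C\|\nabla\psi\|$ on $\D$, the $k_j$ are uniformly coercive for large $j$, and $I(k_j)\to I(k)$.
\end{proof}

\subsection{The equality case}

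\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Lemmas~\ref{lem:lower} and~\ref{lem:upper}, $I(\wt g)=\frac12\omega_nm$, and the minimizer $\varphi_0$ equals $u:=\frac12(1+f)$ on $M_+$. We now vary the metric, as in the rigidity argument of Schoen and Yau \cite{SY1}. Let $b$ be a smooth symmetric $2$-tensor with compact support in the interior of $M_+$. Set $k_t:=\wt g+tb$, and write $Q_t$ for $Q_{k_t}$ and for its bilinear form. For small $|t|$, the metrics $k_t$ are uniformly coercive. For $\psi\in\D$, we have $Q_0(\varphi_0,\psi)=0$, hence $|Q_t(\varphi_0,\psi)|\leq C|t|\,\|\nabla\psi\|$. It follows that
\[
Q_t(\varphi_0+\psi)\geq Q_t(\varphi_0)-2C|t|\,\|\nabla\psi\|+c\|\nabla\psi\|^2\geq Q_t(\varphi_0)-C't^2.
\]
Together with Lemma~\ref{lem:upper}, this gives
\[
Q_t(\varphi_0)-C't^2\leq I(k_t)\leq\tfrac12\omega_nm=Q_0(\varphi_0)
\]
for both signs of $t$. Hence $\frac{d}{dt}\big|_{t=0}Q_t(\varphi_0)=0$.

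The metric $g_+:=u^{\frac4{n-2}}g$ is scalar flat because $u$ is harmonic. By the conformal transformation law, $Q_t(\varphi_0)-Q_0(\varphi_0)$ is $c_n$ times the total scalar curvature of $u^{\frac4{n-2}}(g+tb)$ on $M$. The first variation formula therefore gives
\[
\int_M\big\langle\Ric_{g_+},u^{\frac4{n-2}}b\big\rangle_{g_+}dV_{g_+}=0.
\]
Since $b$ is arbitrary, $\Ric_{g_+}=0$.

By our boundary conditions, $f$ is not constant. So there is a connected open subset of the interior on which $\nabla f\neq0$ and $f\neq1$. There, \eqref{eq:static} gives
\[
0=\Ric_{g_+}=\frac{1-f}{f(1+f)}\left[\nabla^2f+\frac{2n}{n-2}\,\frac{f}{1-f^2}\Big(df\otimes df-\frac{|\nabla f|^2}{n}\,g\Big)\right].
\]
As observed in \cite{NSIY}, this means that $V:=|1-f^2|^{-\frac n{n-2}}\nabla f$ is conformal. Indeed, differentiating $V$ shows that $\nabla V$ is a multiple of the identity. Proposition~\ref{prop:conformal} with $\wh g=g$ completes the proof.
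\end{proof}

\section{Proofs of the uniqueness theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $g$ is locally conformally flat. If some component of $\partial M$ is a time-slice of a dynamical photon surface, this follows from Theorem~\ref{thm:dynamical}, applied to the extension $M'$ whose spacetime contains that photon surface. Otherwise, every component which is not a horizon satisfies \eqref{eq:robin} with $\beta=\lambda$ by Lemma~\ref{lem:slice}. Then $\beta=\lambda>0$ by Lemma~\ref{lem:sign}, and Proposition~\ref{prop:key} applies.

In both cases, Lemma~\ref{lem:slice} and Proposition~\ref{prop:global} give (i) or (ii). Finally, suppose that some component is a time-slice of a static photon surface, so that $\nu(f)=\lambda f$ on it. This is impossible in (ii), where $\nu(f)=0<\lambda$. In (i), it reads $(n-2)m\rho_0^{1-n}=f^2\rho_0^{-1}$, that is, $\rho_0^{n-2}=nm$.
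\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasilocal}]
As $f$ is not constant, Proposition~\ref{prop:global} reduces the claim to the local conformal flatness of $g$. In case (a), which includes the case that there are only horizons, this is Proposition~\ref{prop:key}. In case (b), Lemma~\ref{lem:sign} gives $\lambda>0$. So if $\beta>0$, we are in case (a).

It remains to treat case (b) with $\beta<0$. For $X$ tangent to $\partial M$, \eqref{eq:static} and \eqref{eq:codazzi} give
\[
0=\nabla^2f(\nu,X)=X(\nu(f))-\lambda X(f)=(\beta-\lambda)X(f).
\]
Hence $f$ equals a constant $f_0>0$ on $\partial M$. The system \eqref{eq:reduced} is invariant under $U\mapsto-U$, which is Buchdahl's reciprocity \cite{Buc}. Therefore $(M,f^{\frac4{n-2}}g,f^{-1})$ is again an asymptotically flat static vacuum system. Since $f$ and $\nu(f)$ are constant on $\partial M$, it again satisfies \eqref{eq:robin}, with $\beta$ replaced by $-f_0^{-\frac2{n-2}}\beta>0$. By the case already treated, $f^{\frac4{n-2}}g$ is locally conformally flat, and thus so is $g$.
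\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with earlier proofs}
If $f$ is constant on a boundary component, then the neck of Section~\ref{sec:capacity} is scalar flat and coincides with the neck used in \cite{CG1,CG2}. The metric $g_+$ is that of Bunting and Masood-ul-Alam \cite{BM}. The new point is that \eqref{eq:gauss} makes $f|_\Sigma$ a ground state of $-2\Delta_\Sigma+\scal_\Sigma$, and that this spectral information is enough because $2c_n<1$. Ground states have been used to build collars by Mantoulidis and Schoen \cite{MS}. In their construction, the ground state enters the metric, whereas we use it only to estimate the quadratic form. If all boundary components are horizons, our argument is a version of the classical one, and only the weak asymptotic assumptions are new.

The approach of \cite{CCLS} avoids the positive mass theorem, at the price of the bound \eqref{eq:oldbound} and its counterpart for horizons. Our proofs of Theorems~\ref{thm:main} and~\ref{thm:quasilocal} do rely on it. Theorem~\ref{thm:dynamical} does not, and neither does Theorem~\ref{thm:main} when one of the photon surfaces is dynamical.

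\subsection{On the assumptions}
Theorem~\ref{thm:dynamical} has no analog for static photon surfaces. The fixed hypersurface of a reflection symmetry, such as a meridian plane of an axisymmetric Weyl solution, always generates a non-compact static photon surface. Asymptotic flatness cannot be dropped either, as the photon surfaces of the C-metric show \cite{GW}.

By Lemma~\ref{lem:slice}, every time-slice of a photon surface is umbilic with constant mean curvature. We do not know whether these two properties of a connected boundary suffice for uniqueness by themselves. Theorem~\ref{thm:quasilocal} shows that they do when $\nu(f)/f$ is a non-zero constant.

\begin{thebibliography}{99}

\bibitem{AM} V.~Agostiniani and L.~Mazzieri, \emph{On the geometry of the level sets of bounded static potentials}, Comm. Math. Phys. \textbf{355} (2017).

\bibitem{BKN} S.~Bando, A.~Kasue, and H.~Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. \textbf{97} (1989).

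\bibitem{Bar} R.~Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. \textbf{39} (1986).

\bibitem{Bray} H.~L.~Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. \textbf{59} (2001).

\bibitem{BW} S.~Brendle and Y.~Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

\bibitem{Buc} H.~A.~Buchdahl, \emph{Reciprocal static solutions of the equations $G_{\mu\nu}=0$}, Quart. J. Math. Oxford \textbf{5} (1954).

\bibitem{BM} G.~L.~Bunting and A.~K.~M.~Masood-ul-Alam, \emph{Nonexistence of multiple black holes in asymptotically Euclidean static vacuum space-time}, Gen. Relativity Gravitation \textbf{19} (1987).

\bibitem{BBI} D.~Burago, Yu.~Burago, and S.~Ivanov, \emph{A course in metric geometry}, Amer. Math. Soc., 2001.

\bibitem{CGH} D.~M.~J.~Calderbank, P.~Gauduchon, and M.~Herzlich, \emph{Refined Kato inequalities and conformal weights in Riemannian geometry}, J. Funct. Anal. \textbf{173} (2000).

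\bibitem{Ced} C.~Cederbaum, \emph{Uniqueness of photon spheres in static vacuum asymptotically flat spacetimes}, arXiv:1406.5475.

\bibitem{CCF} C.~Cederbaum, A.~Cogo, and A.~Fehrenbach, \emph{Uniqueness of equipotential photon surfaces in 4-dimensional static vacuum asymptotically flat spacetimes for positive, negative, and zero mass -- and a new partial proof of the Willmore inequality}, arXiv:2407.21522.

\bibitem{CCLS} C.~Cederbaum, A.~Cogo, B.~Leandro, and J.~P.~dos Santos, \emph{Uniqueness of static vacuum asymptotically flat black holes and equipotential photon surfaces in $n+1$ dimensions \`a la Robinson}, arXiv:2403.14422.

\bibitem{CG1} C.~Cederbaum and G.~J.~Galloway, \emph{Uniqueness of photon spheres via positive mass rigidity}, arXiv:1504.05804.

\bibitem{CG2} C.~Cederbaum and G.~J.~Galloway, \emph{Photon surfaces with equipotential time-slices}, arXiv:1910.04220.

\bibitem{CJV} C.~Cederbaum, S.~Jahns, and O.~Vi\v{c}\'anek Mart\'inez, \emph{On equipotential photon surfaces in (electro-)static spacetimes of arbitrary dimension}, preprint, 2023.

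\bibitem{Chr} P.~T.~Chru\'sciel, \emph{On analyticity of static vacuum metrics at non-degenerate horizons}, Acta Phys. Polon. B \textbf{36} (2005).

\bibitem{CVE} C.-M.~Claudel, K.~S.~Virbhadra, and G.~F.~R.~Ellis, \emph{The geometry of photon surfaces}, J. Math. Phys. \textbf{42} (2001).

\bibitem{GM} G.~J.~Galloway and P.~Miao, \emph{Variational and rigidity properties of static potentials}, Comm. Anal. Geom. \textbf{25} (2017).

\bibitem{GIS} G.~W.~Gibbons, D.~Ida, and T.~Shiromizu, \emph{Uniqueness and non-uniqueness of static vacuum black holes in higher dimensions}, Progr. Theoret. Phys. Suppl. \textbf{148} (2002).

\bibitem{GW} G.~W.~Gibbons and C.~M.~Warnick, \emph{Aspherical photon and anti-photon surfaces}, Phys. Lett. B \textbf{763} (2016).

\bibitem{HW} B.~Harvie and Y.-K.~Wang, \emph{A rigidity theorem for asymptotically flat static manifolds and its applications}, arXiv:2305.08570.

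\bibitem{Hw} S.~Hwang, \emph{A rigidity theorem for Ricci flat metrics}, Geom. Dedicata \textbf{71} (1998).

\bibitem{Isr} W.~Israel, \emph{Event horizons in static vacuum space-times}, Phys. Rev. \textbf{164} (1967).

\bibitem{Kan} T.~Kanai, \emph{Photon surfaces in higher-curvature gravity: implications for quasinormal modes and gravitational lensing}, arXiv:2604.24115.

\bibitem{KM} D.~Kennefick and N.~\'O~Murchadha, \emph{Weakly decaying asymptotically flat static and stationary solutions to the Einstein equations}, Classical Quantum Gravity \textbf{12} (1995).

\bibitem{Loh} J.~Lohkamp, \emph{The higher dimensional positive mass theorem I}, arXiv:math/0608795.

\bibitem{MS} C.~Mantoulidis and R.~Schoen, \emph{On the Bartnik mass of apparent horizons}, Classical Quantum Gravity \textbf{32} (2015).

\bibitem{Med} V.~Medvedev, \emph{Static manifolds with boundary: their geometry and some uniqueness theorems}, arXiv:2410.15347.

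\bibitem{NSIY} M.~Nozawa, T.~Shiromizu, K.~Izumi, and S.~Yamada, \emph{Divergence equations and uniqueness theorem of static black holes}, Classical Quantum Gravity \textbf{35} (2018).

\bibitem{Rau} S.~Raulot, \emph{A spinorial proof of the rigidity of the Riemannian Schwarzschild manifold}, arXiv:2009.09652.

\bibitem{Rob} D.~C.~Robinson, \emph{A simple proof of the generalization of Israel's theorem}, Gen. Relativity Gravitation \textbf{8} (1977).

\bibitem{Sch} R.~Schoen, \emph{Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}, Lecture Notes in Math. \textbf{1365}, Springer, 1989.

\bibitem{SY1} R.~Schoen and S.-T.~Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979).

\bibitem{SY2} R.~Schoen and S.-T.~Yau, \emph{Positive scalar curvature and minimal hypersurface singularities}, arXiv:1704.05490.

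\bibitem{SV} R.~Souam and J.~Van der Veken, \emph{Totally umbilical hypersurfaces of manifolds admitting a unit Killing field}, Trans. Amer. Math. Soc. \textbf{364} (2012).

\bibitem{Yos} H.~Yoshino, \emph{Uniqueness of static photon surfaces: perturbative approach}, Phys. Rev. D \textbf{95} (2017), arXiv:1607.07133.

\end{thebibliography}
\end{document}
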